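\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}
\def\cir{\mathrm{R}}

\numberwithin{equation}{section}

\begin{document}

\title{The critical parameter of finite packings is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parametric density of a finite packing of a convex body $K\subset\R^n$
is defined by the value of a relative Steiner polynomial at a parameter
$\rho$. Beyond the critical parameter $\rho_c(K)$, large finite packings are
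no denser than infinite ones. It is known that $\rho_c(K)\leq n$, and Henk
and Wills suggested that $\rho_c(K)$ might be bounded by an absolute
constant. We show that it is not: in every dimension there are bodies with
$\rho_c(K)\geq c\,(n/\log n)^{1/5}$. We also show that the upper bound of
Betke, Henk and Wills in terms of the asymmetry of $K$ is asymptotically
best possible up to a factor of~$2$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of compact convex subsets of $\R^n$, and
$\K^n_0$ for those having interior points. The volume of a set, taken in its
ambient space, is denoted by $\V(\cdot)$, and the cardinality of a finite
set by $\#$. For $P,K\in\K^n$ and $\rho\geq 0$, the volume $\V(P+\rho K)$ is
the value at $s=\rho$ of the {\em relative Steiner polynomial}
\[
 f(P,K,s)=\sum_{i=0}^n\binom{n}{i}\W_i(P;K)\,s^i,
\]
see \cite[s.~5.1]{Sch}. The {\em relative circumradius} $\cir(P;K)$ is the
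least $R\geq 0$ such that $P$ lies in a translate of $RK$. In particular,
$\cir(-K;K)$ is Minkowski's measure of {\em asymmetry} of $K\in\K_0^n$. It
ranges from $1$, for centrally symmetric bodies, to $n$, for simplices.

A set $C\subset\R^n$ is a {\em packing set} of $K\in\K^n_0$ if the
translates $x+K$, $x\in C$, have pairwise disjoint interiors. The density of
a densest infinite packing is
\[
 \delta(K)=\sup_C\,\limsup_{\lambda\to\infty}
 \frac{\#\bigl(C\cap[-\lambda,\lambda]^n\bigr)\,\V(K)}{(2\lambda)^n},
\]
where $C$ runs through all packing sets. In order to treat finite and
infinite packings in one theory, Betke, Henk and Wills \cite{BHW94}
introduced the {\em parametric density} of a finite packing set $C$,
\[
 \delta_\rho(K,C)=\frac{\#C\;\V(K)}{f(\conv C,K,\rho)},\qquad \rho>0.
\]
Let $\delta_\rho(K,\nu)$ be its supremum over all packing sets with $\nu$
points, and let
$\delta_\rho(K)=\limsup_{\nu\to\infty}\delta_\rho(K,\nu)$. This quantity is
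non-increasing in $\rho$ and never smaller than $\delta(K)$. The {\em
critical parameter} of $K$ is
\[
 \rho_c(K)=\inf\bigl\{\rho>0:\delta_\rho(K)=\delta(K)\bigr\}.
\]
For the theory we refer to the book \cite{Bo} and the survey \cite{HW}.

For small $\rho$ the best packings are linear arrangements, called sausages.
For the ball this is the case for every $\rho<\sqrt2$ in sufficiently high
dimension \cite{BHW95}, and Fejes T\'oth's sausage conjecture, which
concerns $\rho=1$ and $n\geq5$, has recently been proved \cite{Sau}. Here we
are concerned with large $\rho$. It was shown in \cite{BHW94} that
$\delta_\rho(K,\nu)\leq\delta(K)$ for all $\nu$ as soon as
$K-K\subseteq\rho K$. After a suitable translation of $K$ this gives
\begin{equation}\label{e:upper}
 \rho_c(K)\leq 1+\cir(-K;K).
\end{equation}
Thus $\rho_c(K)\leq2$ for centrally symmetric bodies, and
$\rho_c(K)\leq n+1$ in general. B\"or\"oczky \cite[Lemma 10.5.2]{Bo}
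lowered the general bound to $n$. In the plane one has $\rho_c(K)\leq1$,
whether $K$ is symmetric or not (see \cite[s.~4]{HW}). Moreover, $K$ has the
same packing sets as the symmetric body $\frac12(K-K)$. So one may suspect
that the dependence on the asymmetry in \eqref{e:upper} comes only from the
proof, and Henk and Wills \cite[s.~6]{HW} raised the following possibility.

\begin{problem}\label{p:HW}
Is $\rho_c(K)$ bounded from above by a constant which depends neither on $K$
nor on the dimension?
\end{problem}

As far as we know, no unbounded lower estimate has been obtained before. One
difficulty is that a lower bound for $\rho_c(K)$ calls for a very precise
upper bound for $\delta(K)$. We answer Problem \ref{p:HW} in the negative.

\begin{theorem}\label{t:dimension}
There is an absolute constant $c>0$ such that for every $n\geq2$ some
$K\in\K^n_0$ satisfies
\[
 \rho_c(K)\geq c\left(\frac{n}{\log n}\right)^{1/5}.
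\]
\end{theorem}

This is a consequence of a more precise result, which shows that for large
asymmetry \eqref{e:upper} cannot be improved by more than a factor of $2$.

\begin{theorem}\label{t:asymmetry}
For every $\alpha\in(0,1/2)$ there is a constant $c(\alpha)$ with the
following property. For all integers $m\geq c(\alpha)$ and
$n\geq c(\alpha)\,m^5\log m$ there exists $K\in\K_0^n$ with
\[
 \cir(-K;K)=m\quad\text{ and }\quad\delta_{\alpha m}(K)>\delta(K).
\]
In particular, $\alpha m\leq\rho_c(K)\leq m+1$.
\end{theorem}

Our examples are polytopes, but this is not essential.

\begin{corollary}\label{c:smooth}
Let $\rho>0$. In every sufficiently large dimension there is a smooth and
strictly convex body $K$ with $\delta_\rho(K)>\delta(K)$.
\end{corollary}

We consider tangential bodies, following Henk and Hern\'andez Cifre \cite{HH}. They disproved
a conjecture on the roots of Steiner polynomials by taking a tangential body
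of the gauge body and stretching it until its Steiner polynomial is governed
by a truncated binomial polynomial. In Section 2 a similar limit arises for the
convex hull of the packing set. It will lie in a long cylinder over a
simplex, whose lateral facets are tangent to a dilate of $K$. The limiting
polynomial is a binomial one and depends only on a projection of $K$. This
leaves us free to choose the fibres of $K$ over that projection.

In Section 3 we choose the fibres so that translates of $K$ imitate boxes of
several different shapes. The packing set we obtain comes from a binary
code, as in Construction A of Leech and Sloane \cite{LS}. In Section 4 we
prove that no infinite packing does essentially better than the boxes. There
we average over translates of a window, a method going back to Blichfeldt
\cite{Bl} and, for codes, to Elias and Bassalygo \cite{Ba}. We also use the
argument by which Whitney \cite{Wh} recovers the vertices of a graph from
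its edges. The theorems are deduced in Section 5.

\section{Steiner polynomials of circumscribed cylinders}

Let $E\in\K_0^m$ and $t>0$. If $P$ is a tangential body of $tE$, then
$\W_0(P;E)=t\,\W_1(P;E)$ by Favard's theorem (see \cite[Theorem 3.1]{HH}).
So the linear term of $f(P,E,s)$ is as small as the volume and the relative
inradius of $P$ allow. We need only the extreme case $P=tE$, where
$f(P,E,s)=\V(E)(t+s)^m$, and we pass to cylinders over $P$. Points of
$\R^n=\R^m\times\R^N$ are written as pairs.

\begin{proposition}\label{p:cylinder}
Let $K\in\K^n_0$ be contained in $E\times[-\frac12,\frac12]^N$. Let
$(p_a,\gamma_a)$, $a\in A$, be finitely many distinct points of
$tE\times[0,1)^N$ such that
\[
 X=\bigl\{(p_a,\gamma_a+v): a\in A,\ v\in\Z^N\bigr\}
\]
is a packing set of $K$. Then, for all $\rho>0$,
\[
 \delta_\rho(K)\geq\frac{\#A\;\V(K)}{\V(E)\,(t+\rho)^m}.
\]
\end{proposition}

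\begin{proof}
For a positive integer $\lambda$, the set
$C=X\cap\bigl(tE\times[0,\lambda)^N\bigr)$ has $\#A\,\lambda^N$ points, and
$\conv C+\rho K$ lies in $(t+\rho)E\times[-\rho/2,\lambda+\rho/2]^N$. Hence
\[
 f(\conv C,K,\rho)\leq\V(E)\,(t+\rho)^m(\lambda+\rho)^N,
\]
and it remains to let $\lambda\to\infty$.
\end{proof}

We take $E$ to be a simplex. Its width orthogonal to a facet is $m+1$ times
the distance of that facet from the centroid. Therefore long thin boxes
which fit into $E$, and which are centred on the facets of $tE$, stick out
much further than the boundary of $tE+\rho E$ unless $\rho$ is of order $m$.
We now make this precise.

For the rest of the paper we fix integers $m\geq\omega\geq10$ and put
\begin{equation}\label{e:parameters}
 k=\omega m,\qquad L=2k+6m,\qquad T=\omega^2m^3,\qquad t=T/L,
\end{equation}
\[
 E=\bigl\{x\in\R^m: x_1,\dots,x_m\geq0,\ x_1+\dots+x_m\leq L\bigr\}.
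\]
Let $A$ be the union of the pairwise disjoint sets
\begin{align*}
 A_0&=\Bigl\{a\in\Z^m: a_j\geq k+1\text{ for all }j,\ \sum_j a_j\leq T\Bigr\},\\
 A_r&=\Bigl\{a\in\Z^m: |a_r|\leq k,\ a_j\geq k+1\text{ for }j\neq r,\
       \sum_{j\neq r}a_j\leq T\Bigr\},\quad 1\leq r\leq m.
\end{align*}
The elements of $A$ are called {\em labels}, and $M=\#A$. To a label $a$ we
assign vectors $p_a,q_a\in\R^m$ by
\[
 (p_{a,j},q_{a,j})=\begin{cases}(0,\,k+\frac12)&\text{if }|a_j|\leq k,\\
                   (a_j,\,\frac12)&\text{if }a_j\geq k+1,\end{cases}
\]
and the box $Q_a=\prod_{j=1}^m[-q_{a,j},q_{a,j}]$. So $Q_a$ is the unit cube
if $a\in A_0$, and otherwise it has exactly one long side, of length $2k+1$.

\begin{lemma}\label{l:boxes}
Let $a,b\in A$.
\begin{enumerate}
\item[{\rm i)}] We have $p_a\in tE$ and $\sum_j q_{a,j}\leq k+m/2$.
\item[{\rm ii)}] Exactly $\V(Q_a)$ labels have the same point $p_a$ as $a$,
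and they all have the same box.
\item[{\rm iii)}] If $p_a\neq p_b$, there is an index $r$ with
$|p_{a,r}-p_{b,r}|\geq q_{a,r}+q_{b,r}$.
\item[{\rm iv)}] We have $\omega^2\leq M\leq m^{6m}$ and
$M\geq\bigl(1+\omega^{-1}-4\omega^{-2}\bigr)\,T^m/m!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts i) and ii) are immediate from the definitions. For iii) take any $r$
with $p_{a,r}\neq p_{b,r}$. If both numbers are non-zero, they differ by at
least $1=q_{a,r}+q_{b,r}$. Otherwise they differ by at least
$k+1=q_{a,r}+q_{b,r}$.

The coordinates of a label lie in $[-k,T]$, so $M\leq(T+k+1)^m\leq m^{6m}$.
Counting the labels gives
\[
 M=\binom{T-mk}{m}+m(2k+1)\binom{T-(m-1)k}{m-1},
\]
and in particular $M\geq 2k+1\geq\omega^2$. With $U=T-m(k+1)$ we obtain
\[
 m!\,M\geq U^m+m^2(2k+1)\,U^{m-1}\geq U^m\Bigl(1+\frac{2m^2k}{T}\Bigr)
 =U^m\Bigl(1+\frac2\omega\Bigr).
\]
By Bernoulli's inequality,
$(U/T)^m\geq1-m^2(k+1)/T\geq1-\omega^{-1}-\omega^{-2}$. Finally,
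$(1+2\omega^{-1})(1-\omega^{-1}-\omega^{-2})\geq1+\omega^{-1}-4\omega^{-2}$.
\end{proof}

\section{A convex body with dense finite packings}

Let $N$ be any integer with
\begin{equation}\label{e:N}
 N\geq10^{14}\,\omega^6m^5\log m,
\end{equation}
and let $n=m+N$. We use Hoeffding's inequality \cite{Ho} in the following
form. The mean of $\nu$ independent random variables with values in $[0,b]$
exceeds its expectation by at least $\eta>0$ with probability at most
$\exp(-2\nu\eta^2/b^2)$, and the same bound holds for deviations downwards.

By a {\em pair} we always mean a set of two different labels. Three pairs
{\em form a triangle} if they are $\{a,b\}$, $\{b,c\}$, $\{a,c\}$ for three
different labels $a,b,c$.

\begin{lemma}\label{l:code}
There are vectors $\gamma_a\in\{0,\frac12\}^N$, $a\in A$, such that the sets
\[
 I_\sigma=\bigl\{l\in\{1,\dots,N\}:\gamma_{a,l}\neq\gamma_{b,l}\bigr\},
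 \qquad\sigma=\{a,b\},
\]
have the following property. If the pairs $\sigma,\sigma',\sigma''$, not
necessarily distinct, do not form a triangle, then
$\#(I_\sigma\cap I_{\sigma'}\cap I_{\sigma''})\geq N/10$. In particular,
$\#I_\sigma\geq N/10$ for every pair $\sigma$.
\end{lemma}

\begin{proof}
Choose all $\gamma_{a,l}$ independently and uniformly. If
$\sigma,\sigma',\sigma''$ do not form a triangle, they are the edges of a
forest with at most three edges. Hence each index $l$ lies in
$I_\sigma\cap I_{\sigma'}\cap I_{\sigma''}$ with probability at least $1/8$,
independently of the other indices. So the intersection has fewer than
$N/10$ elements with probability at most $\mathrm{e}^{-N/800}$. There are at
most $M^6$ triples of pairs, and $M^6\mathrm{e}^{-N/800}<1$ by \eqref{e:N}
and Lemma \ref{l:boxes} iv).
\end{proof}

We fix such vectors. Every pair $\sigma$ defines a seminorm on $\R^N$,
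\[
 \|y\|_\sigma=\frac{1}{\#I_\sigma}\sum_{l\in I_\sigma}|y_l|.
\]
To $\sigma=\{a,b\}$ we also assign an index $r=r(\sigma)$ and a number
$h_\sigma$. If $p_a\neq p_b$, we take $r$ as in Lemma \ref{l:boxes} iii) and
put $h_\sigma=q_{a,r}+q_{b,r}$. If $p_a=p_b$, we put $r=1$ and $h_\sigma=0$.
In both cases
\begin{equation}\label{e:separation}
 0\leq h_\sigma\leq L\quad\text{ and }\quad|p_{a,r}-p_{b,r}|\geq h_\sigma.
\end{equation}
With $\beta=10^{-5}$ we consider the concave functions
\[
 \psi_\sigma(x)=\frac14+\frac{\beta}{L}
 \left(\frac{h_\sigma}{2}-\Bigl|x_{r(\sigma)}-\frac{h_\sigma}{2}\Bigr|\right),
 \qquad x\in E.
\]
The expression in the large brackets equals
$\min\{x_{r(\sigma)},h_\sigma-x_{r(\sigma)}\}$, and so
\begin{equation}\label{e:psi}
 \tfrac14-\beta\leq\psi_\sigma(x)\leq\tfrac14+\beta\quad\text{ for all }x\in E.
\end{equation}
Our convex body is
\begin{equation}\label{e:K}
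 K=\Bigl\{(x,y)\in E\times\bigl[-\tfrac12,\tfrac12\bigr]^N:
 \|y\|_\sigma\leq\psi_\sigma(x)\text{ for all pairs }\sigma\Bigr\}.
\end{equation}
A point $(x,y)$ lies in $\inte K$ if and only if
\begin{equation}\label{e:interior}
 x\in\inte E,\qquad|y_l|<\tfrac12\text{ for all }l,\qquad
 \|y\|_\sigma<\psi_\sigma(x)\text{ for all }\sigma.
\end{equation}
Indeed, these conditions are open. Conversely, the convex function
$\|y\|_\sigma-\psi_\sigma(x)$ is non-positive on $K$ and negative where
$y=0$, so it cannot vanish at an interior point. In particular $K\in\K^n_0$.

\begin{proposition}\label{p:finite}
The body $K$ satisfies $\cir(-K;K)=m$, and for all $\alpha>0$
\[
 \delta_{\alpha m}(K)\geq\Bigl(1+\frac1\omega-\frac{4}{\omega^2}\Bigr)
 \exp\Bigl(-\frac{\alpha(2\omega+6)}{\omega^2}\Bigr)\,\V(K).
\]
\end{proposition}

\begin{proof}
Let $Y$ be the set of all $y\in[-\frac12,\frac12]^N$ with
$\|y\|_\sigma\leq\frac14-\beta$ for every $\sigma$. Then $Y=-Y$, and
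\eqref{e:psi} gives $E\times Y\subseteq K\subseteq E\times2Y$. Since $-E$
lies in a translate of $mE$, the body $-K$ lies in a translate of
$m(E\times Y)\subseteq mK$. On the other hand, projecting onto $\R^m$ shows
that $\cir(-K;K)\geq\cir(-E;E)=m$.

The vectors $\gamma_a$ are distinct because no $I_\sigma$ is empty. We claim
that $X=\{(p_a,\gamma_a+v):a\in A,\ v\in\Z^N\}$ is a packing set of $K$.
Suppose that the difference of two distinct points of $X$, with labels $a$
and $b$, equals $(x,y)-(x',y')$ with $(x,y),(x',y')\in\inte K$. If $a=b$,
then $y-y'$ is a non-zero integer vector, which contradicts
\eqref{e:interior}. So let $a\neq b$, $\sigma=\{a,b\}$ and $r=r(\sigma)$.
For $l\in I_\sigma$ we have $y_l-y_l'\in\frac12+\Z$, and
$|x_r-x_r'|\geq h_\sigma$ by \eqref{e:separation}. Together with
\eqref{e:interior} this yields the contradiction
\[
 \frac12\leq\|y-y'\|_\sigma<\psi_\sigma(x)+\psi_\sigma(x')
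 \leq\frac12+\frac\beta L\bigl(h_\sigma-|x_r-x_r'|\bigr)\leq\frac12 .
\]
Thus Proposition \ref{p:cylinder} applies. For $\rho=\alpha m$ we have
\[
 \V(E)(t+\rho)^m=\frac{(T+\rho L)^m}{m!}\leq\frac{T^m}{m!}
 \exp\Bigl(\frac{\rho Lm}{T}\Bigr)
 =\frac{T^m}{m!}\exp\Bigl(\frac{\alpha(2\omega+6)}{\omega^2}\Bigr),
\]
and the assertion follows from Lemma \ref{l:boxes} iv).
\end{proof}

\section{Infinite packings}

In this section we show that an arbitrary packing set of the body
\eqref{e:K} has at most slightly more than one point per unit volume.

\begin{proposition}\label{p:infinite}
We have $\delta(K)\leq(1-\omega^{-2})^{-3}\,\V(K)$.
\end{proposition}

The plan is to look at the packing set through a window in $\R^N$. We give
labels to almost all points seen in the window, and we show that the boxes
belonging to these labels obey a volume bound in $\R^m$. Put
\[
 \tau=\frac{1}{\omega^2m},\qquad\xi=\frac{10^{-6}}{\omega^3m^2}.
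\]
Since $L\leq3\omega m$, we have
\begin{equation}\label{e:xi}
 \xi<\frac{\beta\tau}{2L}\quad\text{ and }\quad\xi\leq\beta .
\end{equation}
The {\em window} $\Omega$ is the set of all $u\in(-\frac12,\frac12)^N$ such
that
\begin{equation}\label{e:window}
 \|u\|_\sigma\leq\frac14+\xi\ \text{ for all pairs }\sigma,\qquad
 \#\Bigl\{l:|u_l|<\frac1{200}\Bigr\}\leq\frac N{60}.
\end{equation}

\begin{lemma}\label{l:window}
We have $\V(\Omega)\geq1-\omega^{-2}$.
\end{lemma}

\begin{proof}
Let $u$ be uniformly distributed in the cube. The numbers $|u_l|$ are
independent, lie in $[0,\frac12]$ and have expectation $\frac14$. By
\eqref{e:N} and Lemma \ref{l:boxes} iv) we have
$N\xi^2\geq100\,m\log m\geq16\log M$. As $\#I_\sigma\geq N/10$, the first
condition in \eqref{e:window} fails with probability at most
\[
 M^2\exp\bigl(-\tfrac45N\xi^2\bigr)\leq M^{-10}\leq\tfrac12\,\omega^{-2}.
\]
The event $|u_l|<1/200$ has probability $1/100$, and $1/60-1/100=1/150$. So
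the second condition fails with probability at most
$\exp(-2N/150^2)\leq\frac12\omega^{-2}$.
\end{proof}

We call a pair $\sigma$ {\em tight} for $u,u'\in\Omega$ if
\[
 \|u-u'\|_\sigma\geq\tfrac12-2\beta .
\]
In view of \eqref{e:window}, the triangle inequality for $\|\cdot\|_\sigma$
is then almost an equality. This forces $u$ and $u'$ to have opposite signs
on most of $I_\sigma$, which is the reason for the next lemma.

\begin{lemma}\label{l:triangle}
Let $u,u',u''\in\Omega$. If $\sigma$ is tight for $u,u'$, $\sigma'$ is tight
for $u',u''$, and $\sigma''$ is tight for $u,u''$, then
$\sigma,\sigma',\sigma''$ form a triangle.
\end{lemma}

\begin{proof}
For real numbers $x,x'$ let $D(x,x')=|x|+|x'|-|x-x'|$. Then $D\geq0$, and
$D(x,x')=2\min\{|x|,|x'|\}$ if $x$ and $x'$ have the same sign. By
\eqref{e:window}, tightness and \eqref{e:xi},
\[
 \sum_{l\in I_\sigma}D(u_l,u_l')
 =\#I_\sigma\,\bigl(\|u\|_\sigma+\|u'\|_\sigma-\|u-u'\|_\sigma\bigr)
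 \leq(2\xi+2\beta)N\leq4\beta N.
\]
The same holds for $\sigma'$ and $\sigma''$. With
$J=I_\sigma\cap I_{\sigma'}\cap I_{\sigma''}$ we get
\begin{equation}\label{e:defect}
 \sum_{l\in J}\bigl(D(u_l,u_l')+D(u_l',u_l'')+D(u_l,u_l'')\bigr)\leq12\beta N.
\end{equation}
Suppose that the three pairs do not form a triangle. Then $\#J\geq N/10$ by
Lemma \ref{l:code}. By \eqref{e:window}, at least $N/10-3N/60=N/20$ indices
$l\in J$ satisfy $|u_l|,|u_l'|,|u_l''|\geq1/200$. Two of three non-zero
numbers have the same sign, so each such index contributes at least $1/100$
to the sum in \eqref{e:defect}. Hence this sum is at least
$N/2000>12\beta N$, a contradiction.
\end{proof}

Next we translate the packing condition into the language of tight pairs. We
write $|z|_1=\sum_j|z_j|$ for $z\in\R^m$, and we use the slightly smaller
boxes
\[
 Q_a^-=\prod_{j=1}^m\Bigl[-q_{a,j}+\frac\tau2,\ q_{a,j}-\frac\tau2\Bigr].
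\]
All sides of $Q_a$ have length at least $1$, and so
\begin{equation}\label{e:shrink}
 \V(Q_a^-)\geq(1-\tau)^m\,\V(Q_a)\geq(1-\omega^{-2})\,\V(Q_a).
\end{equation}

\begin{lemma}\label{l:packing}
Let $(z,u)$ and $(z',u')$ be distinct points of a packing set of $K$, with
$u,u'\in\Omega$.
\begin{enumerate}
\item[{\rm i)}] If $|z-z'|_1<L$, then some pair is tight for $u,u'$.
\item[{\rm ii)}] If $\{a,b\}$ is the only tight pair for $u,u'$, and
$p_a\neq p_b$, then $z+Q_a^-$ and $z'+Q_b^-$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\frac12(u-u')$, so that $|y_l|<\frac12$ for all $l$. Suppose that we
find $x,x'\in\inte E$ with $x-x'=z-z'$ and
\begin{equation}\label{e:goal}
 \|y\|_\sigma<\min\{\psi_\sigma(x),\psi_\sigma(x')\}
 \quad\text{ for all pairs }\sigma.
\end{equation}
Then $(x,y)$ and $(x',-y)$ lie in $\inte K$ by \eqref{e:interior}, and their
difference is $(z,u)-(z',u')$. This is impossible for a packing set. Observe
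that, by \eqref{e:psi}, the inequality in \eqref{e:goal} holds for all
$x,x'\in E$ whenever $\sigma$ is not tight.

For i), let $x$ and $x'$ be the positive and the negative part of $z-z'$,
both increased by $(\eta,\dots,\eta)$. For small $\eta>0$ they lie in
$\inte E$. If no pair were tight, \eqref{e:goal} would hold.

For ii), suppose that the two boxes meet. Then
$|z_j-z_j'|\leq q_{a,j}+q_{b,j}-\tau$ for all $j$. Put
\[
 x=\tfrac12\bigl(q_a+q_b+(z-z')\bigr),\qquad
 x'=\tfrac12\bigl(q_a+q_b-(z-z')\bigr).
\]
The $j$-th coordinates of both points lie between $\tau/2$ and
$q_{a,j}+q_{b,j}-\tau/2$. By Lemma \ref{l:boxes} i), each point has
coordinate sum at most $2k+m<L$, so $x,x'\in\inte E$. Let $\sigma=\{a,b\}$.
Since $p_a\neq p_b$, we have $h_\sigma=q_{a,r}+q_{b,r}$ for $r=r(\sigma)$.
Hence \eqref{e:xi} and \eqref{e:window} give
\[
 \min\{\psi_\sigma(x),\psi_\sigma(x')\}\geq\frac14+\frac{\beta\tau}{2L}
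 >\frac14+\xi\geq\frac{\|u\|_\sigma+\|u'\|_\sigma}{2}\geq\|y\|_\sigma .
\]
No other pair is tight, so \eqref{e:goal} holds, a contradiction.
\end{proof}

A finite packing set $G=\{(z_i,u_i)\}\subset\R^m\times\Omega$ of $K$ will be
called {\em crowded} if it has at least five points and $|z_i-z_j|_1<L$ for
all $i,j$.

\begin{lemma}\label{l:labels}
The points of a crowded set can be given distinct labels $a(i)$ such that,
for all $i\neq j$, the only tight pair for $u_i,u_j$ is $\{a(i),a(j)\}$.
This labelling is unique. In particular, if one crowded set is contained in
another, the two labellings agree on the smaller one.
\end{lemma}

\begin{proof}
By Lemma \ref{l:packing} i) we can choose a tight pair
$\sigma_{ij}=\sigma_{ji}$ for any two points $i\neq j$. If $j'$ is a third
point, then by Lemma \ref{l:triangle} every tight pair for $u_i,u_j$ forms a
triangle with $\sigma_{ij'}$ and $\sigma_{jj'}$. Two sides of a triangle
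determine the third, so $\sigma_{ij}$ is the only tight pair.

Fix $i$. The pairs $\sigma_{ij}$, $j\neq i$, are distinct, any two of them
intersect, and there are at least four of them. Such a family of two-element
sets has exactly one common element, which we call $a(i)$. For three
different points $i,j,j'$ we have
\begin{equation}\label{e:label}
 \{a(i)\}=\sigma_{ij}\cap\sigma_{ij'},\qquad
 \{a(j)\}=\sigma_{ij}\cap\sigma_{jj'}.
\end{equation}
These are two different vertices of a triangle, and both belong to
$\sigma_{ij}$. Thus $a(i)\neq a(j)$ and $\sigma_{ij}=\{a(i),a(j)\}$. Any
labelling with this property satisfies \eqref{e:label}, which proves
uniqueness.
\end{proof}

\begin{lemma}\label{l:count}
Let $\lambda>0$. Every packing set $Z\subset[-\lambda,\lambda]^m\times\Omega$
of $K$ satisfies
\[
 \#Z\leq(1-\omega^{-2})^{-2}\,(2\lambda+2k+4)^m .
\]
\end{lemma}

\begin{proof}
The set $Z=\{(z_i,u_i)\}$ is bounded and hence finite. We split it into
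groups, according to the cube of the partition $[0,2)^m+2\Z^m$ of $\R^m$
which contains $z_i$. At most $(\lambda+2)^m$ cubes occur. So the groups
with at most four points contain together at most
\begin{equation}\label{e:small}
 4(\lambda+2)^m=2^{2-m}(2\lambda+4)^m\leq\omega^{-2}(2\lambda+4)^m
\end{equation}
points, where we used $m\geq\omega\geq10$. Every other group is crowded, and
we label its points by Lemma \ref{l:labels}.

Let $i\neq j$ be labelled points such that $z_i+Q^-_{a(i)}$ and
$z_j+Q^-_{a(j)}$ meet. Then $|z_i-z_j|_1\leq2k+m$ by Lemma \ref{l:boxes} i).
Therefore the $z$-parts of any two points in the union of the groups of $i$
and $j$ have $|\cdot|_1$-distance at most $2k+5m<L$, and this union is
crowded. By Lemma \ref{l:labels}, its labelling extends the labellings of
both groups. So $a(i)\neq a(j)$, and $\{a(i),a(j)\}$ is the only tight pair
for $u_i,u_j$. Now Lemma \ref{l:packing} ii) shows that
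$p_{a(i)}=p_{a(j)}$.

Thus, for any $x\in\R^m$, the labelled points $i$ with
$x\in z_i+Q^-_{a(i)}$ have distinct labels with a common point $p_{a(i)}$.
By Lemma \ref{l:boxes} ii) this means
\[
 \sum_{i\text{ labelled}}\frac{\mathbf{1}_{z_i+Q^-_{a(i)}}(x)}{\V(Q_{a(i)})}
 \leq1 .
\]
All these boxes lie in a cube of edge length $2\lambda+2k+1$. Integrating
over this cube and using \eqref{e:shrink}, we find that there are at most
$(1-\omega^{-2})^{-1}(2\lambda+2k+1)^m$ labelled points. We add
\eqref{e:small} and note that
$(1-\omega^{-2})^{-1}+\omega^{-2}\leq(1-\omega^{-2})^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:infinite}]
Let $C$ be any packing set of $K$, and let
$C_\lambda=C\cap[-\lambda,\lambda]^n$. For $v\in\R^N$ consider
\[
 Z(v)=\bigl\{(z,y-v):(z,y)\in C_\lambda,\ y-v\in\Omega\bigr\}.
\]
This is a packing set to which Lemma \ref{l:count} applies, and it is empty
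unless $v\in[-\lambda-\frac12,\lambda+\frac12]^N$. Hence
\[
 \V(\Omega)\,\#C_\lambda=\int_{\R^N}\#Z(v)\,dv
 \leq(1-\omega^{-2})^{-2}(2\lambda+2k+4)^m(2\lambda+1)^N .
\]
We divide by $(2\lambda)^n$, let $\lambda\to\infty$ and apply Lemma
\ref{l:window}.
\end{proof}

\section{The critical parameter}

It remains to compare the two densities.

\begin{proof}[Proof of Theorem \ref{t:asymmetry}]
By Propositions \ref{p:finite} and \ref{p:infinite}, the body \eqref{e:K}
has asymmetry $m$ and
\[
 \frac{\delta_{\alpha m}(K)}{\delta(K)}\geq
 \Bigl(1+\frac1\omega-\frac4{\omega^2}\Bigr)
 \Bigl(1-\frac1{\omega^2}\Bigr)^3
 \exp\Bigl(-\frac{\alpha(2\omega+6)}{\omega^2}\Bigr).
\]
The right hand side does not depend on $m$ or $N$, and it equals
$1+(1-2\alpha)\omega^{-1}+O(\omega^{-2})$ as $\omega\to\infty$. Since
$\alpha<1/2$, we can fix an integer $\omega\geq10$, depending only on
$\alpha$, for which it exceeds $1$. Put $c(\alpha)=2\cdot10^{14}\omega^6$.
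If $m\geq c(\alpha)$ and $n\geq c(\alpha)m^5\log m$, then $m\geq\omega$ and
$N=n-m$ satisfies \eqref{e:N}. So the construction can be carried out in
$\R^n$, and $\delta_{\alpha m}(K)>\delta(K)$. As $\delta_\rho(K)$ is
non-increasing in $\rho$, we get $\rho_c(K)\geq\alpha m$. The upper bound is
\eqref{e:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dimension}]
Let $c_1=c(1/4)$ and $m=\bigl\lfloor(n/(c_1\log n))^{1/5}\bigr\rfloor$. For
all sufficiently large $n$ we have $c_1\leq m\leq n$, and hence
$c_1m^5\log m\leq n$. Theorem \ref{t:asymmetry} then provides $K\in\K_0^n$
with $\rho_c(K)\geq m/4$. In the finitely many remaining dimensions
$n\geq2$ we take a cube. Its sausages show that
$\delta_\rho\geq\rho^{1-n}>1$ for $\rho<1$, so its critical parameter is at
least $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:smooth}]
By Theorem \ref{t:asymmetry}, in every sufficiently large dimension there is
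$K\in\K^n_0$ with $\delta_\rho(K)>\delta(K)$. We may assume that
$0\in\inte K$. For $\eta>0$ choose a smooth and strictly convex body $K'$
with $K\subseteq K'\subseteq(1+\eta)K$. Packing sets of $K'$ are packing
sets of $K$, so $\delta(K')\leq(1+\eta)^n\delta(K)$. If $C$ is a finite
packing set of $K$, then $(1+\eta)C$ is one of $K'$, and
\[
 (1+\eta)\conv C+\rho K'\subseteq(1+\eta)(\conv C+\rho K).
\]
Hence $\delta_\rho(K')\geq(1+\eta)^{-n}\delta_\rho(K)$, and
$\delta_\rho(K')>\delta(K')$ for small $\eta$.
\end{proof}

\begin{remark}
We have not determined the order of growth of $\sup_{K\in\K^n_0}\rho_c(K)$.
It lies between $c\,(n/\log n)^{1/5}$ and $n$. The exponent $1/5$ arises in
Lemma \ref{l:window}, where $N$ has to be of order $\xi^{-2}\log M$, and we
see no reason for it to be optimal. Our proof also makes no statement about
the analogous parameter for lattice packings, discussed in \cite[s.~7]{HW}.
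\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba}
L.~A.~Bassalygo, {\em New upper bounds for error-correcting codes}, Problems
Inform. Transmission {\bf 1} (1965), no.~4, 32--35.

\bibitem{BHW94}
U.~Betke, M.~Henk and J.~M.~Wills, {\em Finite and infinite packings}, J.
Reine Angew. Math. {\bf 453} (1994), 165--191.

\bibitem{BHW95}
U.~Betke, M.~Henk and J.~M.~Wills, {\em Sausages are good packings},
Discrete Comput. Geom. {\bf 13} (1995), 297--311.

\bibitem{Bl}
H.~F.~Blichfeldt, {\em The minimum value of quadratic forms, and the closest
packing of spheres}, Math. Ann. {\bf 101} (1929), 605--608.

\bibitem{Bo}
K.~B\"or\"oczky, Jr., {\em Finite Packing and Covering}, Cambridge Tracts in
Mathematics 154, Cambridge University Press, Cambridge, 2004.

\bibitem{HH}
M.~Henk and M.~A.~Hern\'andez Cifre, {\em Notes on the roots of Steiner
polynomials}, Rev. Mat. Iberoam. {\bf 24} (2008), 631--644.

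\bibitem{HW}
M.~Henk and J.~M.~Wills, {\em Packings, sausages and catastrophes}, Beitr.
Algebra Geom. {\bf 62} (2021), 265--280; arXiv:2005.04267.

\bibitem{Ho}
W.~Hoeffding, {\em Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{LS}
J.~Leech and N.~J.~A.~Sloane, {\em Sphere packings and error-correcting
codes}, Canad. J. Math. {\bf 23} (1971), 718--745.

\bibitem{Sau}
{\em The sausage conjecture in dimensions five and higher}, preprint (2026),
arXiv:2612.12173. See also the entry {\em Sausage Conjecture} in MathWorld,
which credits a proof for all dimensions $\geq5$ to Stolzenberg (2026).

\bibitem{Sch}
R.~Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{Wh}
H.~Whitney, {\em Congruent graphs and the connectivity of graphs}, Amer. J.
Math. {\bf 54} (1932), 150--168.

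\end{thebibliography}

\end{document}
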